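# Sharp Bounds on Parity-violating Electron Scattering for Any Number of Dark Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the full range of corrections that kinetically mixed dark photons can make to parity-violating electron scattering (PVES). The result holds at tree level, to all orders in the mixing, for any number of dark photons and at every spacelike momentum transfer. One function controls all the corrections, and we derive optimal upper and lower bounds on it in terms of the $W$ mass and the leptonic $Z$ width. The effects of several percent previously reported at low $Q^2$ are absorbed in the measured Fermi constant. For masses above 1 GeV, present data limit the change in the PREX asymmetry to about $3\times10^{-4}$. At $Q^2=M_Z^2$, one dark photon can change the couplings $C_{2q}$ by at most about 1.6%. Two can change them by 10% while leaving the $W$ mass, the $Z$-pole asymmetries and the zero-momentum weak charges exactly as in the Standard Model.

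---

*Introduction:* Parity-violating electron scattering (PVES) measures the weak neutral current away from the $Z$ pole, and so tests the Standard Model (SM) where resonance data do not reach.

In elastic scattering, Qweak has measured the weak charge of the proton [1] and PREX the neutron skin of $^{208}$Pb [2]. MOLLER and P2 aim to determine $\sin^2\theta_W$ to about $3\times10^{-4}$ [3]. Deep inelastic scattering (DIS) gives access to the couplings $C_{2q}$ [4], and a comparison of electron and positron beams would give $C_{3q}$ [5].

Thomas, Wang and Williams [6] proposed PVES as a probe of a kinetically mixed dark photon [7]. They reported corrections of 4–5% to $C_{1q}$ and $C_{3q}$ at low $Q^2$, enough to alter the interpretation of PREX, and effects of order 10% at high $Q^2$. Subsequent fits use the same framework [8].

Electroweak precision constraints on one dark photon are well developed [9–11], and its mass relations are known exactly [12]. Harigaya, Petrosky and Pierce [10] stress that it shifts observables away from the pole through the inferred values of the input parameters. The observation that extra neutral bosons can leave zero-momentum neutral currents unchanged goes back to Georgi and Weinberg [13] and the multi-boson models that followed [14]. Spectral positivity has been used to constrain the low-momentum expansion of the hypercharge propagator [15]. Mixing with several $U(1)$ fields has been studied in Refs. [16].

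In this Letter we find the set of PVES couplings that an arbitrary spectrum of dark photons can produce at given values of $\alpha$, $G_F$, $M_Z$, $M_W$ and the leptonic $Z$ width. We expand neither in the mixing nor in the momentum. The main result is the two-sided bound (17), together with the proof that it cannot be improved. To our knowledge both are new. They correct the low-energy conclusions of Ref. [6] and identify what a large effect at high $Q^2$ requires.

*PVES asymmetry:* Consider two chiral fermions with weak isospins $T,T'$, charges $e_f,e_f'$ and hypercharges $Y=e_f-T$, $Y'=e_f'-T'$. In the SM, the coefficient of the product of their currents in the Born amplitude is

$$
\mathcal M_{\rm SM}=\frac{4\pi\alpha\,e_fe_f'}{Q^2}+\frac{4\sqrt2\,G_F}{1+\tau}\,(T-\bar s^2e_f)(T'-\bar s^2e_f'),\qquad \tau=\frac{Q^2}{M_Z^2}. \tag{1}
$$

Here $\bar s^2=1-\bar c^2$ is the SM value of $\sin^2\theta_W$ obtained from $\alpha$, $G_F$ and $M_Z$. The second term contains the couplings

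$$
C_{1q}=2g_A^eg_V^q,\qquad C_{2q}=2g_V^eg_A^q,\qquad C_{3q}=-2g_A^eg_A^q, \tag{2}
$$

where $g_A^f$ is the isospin of the left-handed fermion and $g_V^f=g_A^f-2e_f\bar s^2$.

The asymmetry $A_{\rm PV}=(\sigma_R-\sigma_L)/(\sigma_R+\sigma_L)$ is governed by the ratio of the two terms in Eq. (1). For elastic scattering on a spinless nucleus of charge $Z$ and weak charge $Q_W$,

$$
A_{\rm PV}^{\rm el}=\frac{G_FQ^2|Q_W|}{4\sqrt2\,\pi\alpha Z}\,\frac{F_W(Q^2)}{F_C(Q^2)}, \tag{3}
$$

with $F_W$ and $F_C$ the weak and charge form factors.

Following Ref. [6], we write the effective couplings as $C_{iq}=C_{iq}^{\rm SM}(1+R_{iq})$. We normalize them throughout to $G_F/(1+\tau)$, with $G_F$ taken from muon decay.

*Exact amplitude with $N$ dark photons:* We take

$$
\mathcal L\supset-\tfrac14B_{\mu\nu}B^{\mu\nu}-\tfrac14\sum_iF'_{i\,\mu\nu}F_i'^{\mu\nu}+\tfrac12\sum_i\chi_iF'_{i\,\mu\nu}B^{\mu\nu}+\tfrac12\sum_{ij}(m^2)_{ij}A'_{i\,\mu}A_j'^{\mu}. \tag{4}
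$$

The matrix $m^2$ is positive definite, and positive kinetic energy requires $\sum_i\chi_i^2<1$. No SM field, including the Higgs doublet, carries dark charge. Reference [6] treats $N=1$ with $\chi=\epsilon/\cos\theta_W$. The charged sector is unchanged, so $M_W=gv/2$ and $\sqrt2G_F=1/v^2$.

The shift $B=\hat B+\sum_i\chi_iA_i'$ removes the mixing and leaves the dark kinetic matrix $1-\chi\chi^T$. Diagonalizing this together with $m^2$ gives canonical fields $V_i$ with masses $m_i>0$, in terms of which

$$
g'B=g'\hat B+\sum_i\gamma_iV_i .
$$

These steps can be reversed for any real $\gamma_i$ and any $m_i>0$. We may assume that the $m_i$ are distinct and the $\gamma_i$ nonzero, since otherwise a combination of fields decouples.

Before the Higgs mass term is included, the transverse propagators of $gW^3$ and $g'B$ are $g^2/Q^2$ and $h/Q^2$, where

$$
h(Q^2)=g'^2+\sum_{i=1}^N\frac{\gamma_i^2Q^2}{Q^2+m_i^2}. \tag{5}
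$$

Longitudinal terms drop out for a massless electron.

The Higgs mass term is $v^2\Phi^2/8$, with $\Phi=gW^3-g'B$. It has rank one, so its insertions can be summed exactly:

$$
\mathcal M=\frac{g^2TT'+hYY'}{Q^2}-\frac{v^2}{4}\,\frac{(g^2T-hY)(g^2T'-hY')}{Q^2\,[Q^2+v^2(g^2+h)/4]}. \tag{6}
$$

Define $s^2(Q^2)=1-c^2(Q^2)=h/(g^2+h)$ and $z=T-s^2e_f$. Then

$$
g^2T-hY=(g^2+h)z,\qquad g^2TT'+hYY'=g^2s^2e_fe_f'+(g^2+h)zz'.
$$

Substitution in Eq. (6) gives

$$
\mathcal M=\frac{g^2s^2(Q^2)\,e_fe_f'}{Q^2}+4\sqrt2\,G_F\,D(Q^2)\,zz',\qquad D=\frac{M_W^2}{M_W^2+c^2(Q^2)\,Q^2}. \tag{7}
$$

This has the running-coupling form familiar from oblique corrections [17]. Here it sums the exchange of the photon and all $N+1$ massive bosons exactly.

Write $s_0^2=1-c_0^2=s^2(0)$. The photon pole fixes $4\pi\alpha=g^2s_0^2$, so that

$$
s_0^2=\frac{\pi\alpha}{\sqrt2\,G_FM_W^2}. \tag{8}
$$

Comparison with Eq. (1) gives

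$$
C_{iq}(Q^2)=(1+R_3)\,C_{iq}^{\rm SM}\Big|_{\bar s^2\to s^2(Q^2)},\qquad R_3\equiv R_{3q}=(1+\tau)D-1. \tag{9}
$$

The photon-like term, which enters the denominator of every asymmetry, is also rescaled, by the factor $1+\eta\equiv s^2(Q^2)/s_0^2$. Since $h$ increases with $Q^2$, we have $\eta\ge0$.

Solving the definition of $D$ for $s^2$ yields

$$
s^2(Q^2)=1-\frac{M_W^2}{M_Z^2}\left[1-\frac{1+\tau}{\tau}\,\frac{R_3}{1+R_3}\right]. \tag{10}
$$

At given $G_F$, $M_Z$, $M_W$ and $Q^2$, the single number $R_3$ therefore fixes the whole amplitude. It remains to find its range.

*Spectral sum rules:* A fermion couples to $gW^3T+g'BY=\Phi T+g'Be_f$. The coefficient $4D/v^2$ of $TT'$ in Eq. (7) is thus the propagator of $\Phi$. The only massless state is the photon, which has $\Phi=0$. Hence $\Phi$ is a real combination of canonically normalized massive eigenstates, and its propagator has positive residues:

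$$
D(Q^2)=\sum_{n=0}^N\frac{p_nM_n^2}{Q^2+M_n^2},\qquad p_n>0. \tag{11}
$$

The $M_n$ are the physical masses, with $M_0=M_Z$. The value and slope of $D$ at $Q^2=0$, read from Eq. (7), give

$$
\sum_np_n=1,\qquad \sum_n\frac{p_n}{M_n^2}=\frac{c_0^2}{M_W^2}. \tag{12}
$$

These are the only restrictions on the spectrum. To see this, note that Eqs. (5) and (7) imply

$$
\frac{D}{1-D}=\frac{v^2}{4}\left[\frac{g^2+g'^2}{Q^2}+\sum_{i=1}^N\frac{\gamma_i^2}{Q^2+m_i^2}\right], \tag{13}
$$

which also confirms that $D$ has exactly $N+1$ poles. Now take any distinct positive $M_n$ and positive $p_n$ that obey Eq. (12) with $0<c_0^2<1$, and define $D$ by Eq. (11). Then

$$
1-D=Q^2\sum_n\frac{p_n}{Q^2+M_n^2}.
$$

This function has $N+1$ simple zeros, one at $Q^2=0$ and one between each adjacent pair of poles $-M_n^2$. These zeros are the only poles of $D/(1-D)$, and at each the residue is

$$
-\frac1{D'}=\left[\sum_n\frac{p_nM_n^2}{(Q^2+M_n^2)^2}\right]^{-1}>0 .
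$$

Since $D/(1-D)$ vanishes at infinity, it has the form (13) with $\gamma_i^2>0$ and $m_i^2>0$. The residue at the origin gives $g^2+g'^2=g^2/c_0^2$, as required. Every such spectrum therefore comes from a Lagrangian (4).

Two properties of the spectrum are measured. At the $Z$ pole the denominator of $D$ vanishes, so the mixing angle there is

$$
s_Z^2\equiv s^2(-M_Z^2)=1-\frac{M_W^2}{M_Z^2}. \tag{14}
$$

The residue of $\mathcal M$ is $4\sqrt2G_FM_Z^2\,p_0\,zz'$, so the leptonic width is proportional to $G_FM_Z^3\,p_0[1+(1-4s_Z^2)^2]$. We define the observables

$$
\delta=1-p_0,\qquad \Delta=\frac{c_0^2M_Z^2}{M_W^2}-1, \tag{15}
$$

with $c_0^2$ given by Eq. (8). Both vanish in the SM. In terms of $x_n=M_Z^2/M_n^2$, the sum rules become

$$
\sum_{n\ge1}p_n=\delta,\qquad \sum_{n\ge1}p_nx_n=\delta+\Delta. \tag{16}
$$

In particular, every model with $N\geq1$ has $\delta>0$ and $\Delta>-\delta$.

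*Sensitivity of the PVES asymmetry to an arbitrary spectrum:* By Eq. (16), the weights $p_n/\delta$ with $n\ge1$ form a probability distribution for $x$, with mean $\bar x=1+\Delta/\delta$. Denoting its average by $\langle\cdot\rangle$, Eqs. (9) and (11) give

$$
R_3=\delta\left[(1+\tau)\left\langle\frac1{1+\tau x}\right\rangle-1\right].
$$

Suppose that all the new masses are at least $m_0$, so that $0<x_n\le X\equiv M_Z^2/m_0^2$. The choice $X=\infty$ imposes no condition. For $\tau>0$,

$$
\frac1{1+\tau\bar x}\le\left\langle\frac1{1+\tau x}\right\rangle=1-\left\langle\frac{\tau x}{1+\tau x}\right\rangle\le1-\frac{\tau\bar x}{1+\tau X}.
$$

The first step is Jensen's inequality and the last uses $x\le X$. For every $N$, every mixing and every $Q^2>0$, it follows that

$$
\boxed{\;-\frac{\tau\Delta}{1+\tau(1+\Delta/\delta)}\;\le\;R_3(Q^2)\;\le\;\tau\delta-\frac{\tau(1+\tau)(\delta+\Delta)}{1+Q^2/m_0^2}\;} \tag{17}
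$$

Neither side can be improved. The function $1/(1+\tau x)$ is strictly convex, so the lower bound is an equality precisely when $N=1$. If $\bar x=X$, the two bounds coincide.

If $\bar x<X$, take $N=2$ with $0<x_2<\bar x<x_1<X$, and fix the weights by Eq. (16). The construction following Eq. (13) realizes each such choice with the same $\alpha$, $G_F$, $M_Z$, $M_W$ and $\delta$. The average above is the height at $\bar x$ of the chord of $1/(1+\tau x)$ between $x_2$ and $x_1$. This height rises continuously and strictly as either endpoint moves outward. Thus $R_3$ tends to the lower bound as $x_{1,2}\to\bar x$, and to the upper bound as $x_2\to0$ and $x_1\to X$. Every intermediate value occurs. An accidental degeneracy $x_i=1$ is avoided by moving both endpoints at fixed chord height.

Through Eqs. (9) and (10), Eq. (17) gives the exact range of all the $R_{iq}$. No number of dark photons can produce an effect at a given $Q^2$ that one or two cannot. A measured value above the lower bound would require at least two, and a value outside the interval would exclude the whole class (4).

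A stronger limit holds if all the new states lie on the same side of the $Z$. We can write

$$
R_3=-\tau\sum_{n\ge1}\frac{p_n(x_n-1)}{1+\tau x_n},\qquad \Delta=\sum_{n\ge1}p_n(x_n-1).
$$

For such a spectrum all terms have the same sign, and so

$$
R_3=-\lambda\Delta,\qquad 0<\lambda<\tau . \tag{18}
$$

The $W$ mass alone then bounds the effect. This case includes $N=1$.

As a check, compare the large-$Q^2$ limit of Eq. (13) with its residue at the origin for $N=1$. Using $\gamma_1^2=g'^2\chi^2/(1-\chi^2)$, we obtain

$$
\frac{s_0^2\chi^2}{1-\chi^2}=\delta(1-\delta)\frac{(x_1-1)^2}{x_1}.
$$

This agrees with the exact mass relation of Ref. [12]. At order $\epsilon^2$ it reproduces the $W$-mass shift of Ref. [10], and $-\delta$ equals $\alpha$ times the oblique $T$ parameter found there.

*Electroweak input:* The results above are exact at tree level. For numerical estimates we add the dark photon shifts to the radiatively corrected SM predictions and work to first order in $\delta$ and $\Delta$. We neglect loop corrections to the shifts themselves. We also assume that no new state lies within a few widths of the $Z$, so that the standard line-shape analysis applies.

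Equations (8) and (15) give $s_0^2c_0^2=(1+\Delta)\bar s^2\bar c^2$. With $\bar s^2=0.2315$, and using Eq. (14),

$$
s_0^2-\bar s^2=0.33\,\Delta,\qquad s_Z^2-\bar s^2=1.10\,\Delta,\qquad M_W-M_W^{\rm SM}=-57.5\,\Delta\ {\rm GeV}. \tag{19}
$$

Equations (10) and (17) then give

$$
s^2(Q^2)-\bar s^2=1.10\,\Delta+0.77\,\frac{1+\tau}{\tau}R_3,\qquad 0\le\eta\le3.3\left[\tau\delta+\frac{(\delta+\Delta)\,Q^2}{Q^2+m_0^2}\right]. \tag{20}
$$

We take the measurements and SM predictions from Ref. [18].

| Observable | Measured | SM |
|---|---|---|
| $\sin^2\theta^\ell_{\rm eff}$ (LEP, SLD) | 0.23150(16) | 0.231494(56) |
| $\sin^2\theta^\ell_{\rm eff}$ (hadron colliders) | 0.23149(21) | 0.231494(56) |
| $M_W$ (GeV) | 80.3625(77) | 80.3558(61) |
| $\Gamma_Z$ (GeV) | 2.4955(23) | 2.4945(6) |
| $\sigma^0_{\rm had}$ (nb) | 41.480(33) | 41.491(8) |
| $R_\ell$ | 20.767(25) | 20.748(8) |

The mixing angle gives $\Delta=(0.0\pm1.3)\times10^{-4}$. The $W$ mass gives the consistent value $(-1.2\pm1.7)\times10^{-4}$.

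The leptonic width is $\Gamma_{\ell\ell}=M_Z\Gamma_Z\sqrt{\sigma^0_{\rm had}/(12\pi R_\ell)}$, a relation that holds even if the $Z$ has additional invisible decays. Its fractional shift is $-\delta-0.65\Delta=(-0.2\pm1.2)\times10^{-3}$.

We have added errors in quadrature and have not performed a global fit. Below we use the resulting $2\sigma$ ranges

$$
|\Delta|\le2.6\times10^{-4},\qquad \delta\le2.6\times10^{-3}. \tag{21}
$$

*PREX:* Since $D(0)=1$, we have $R_3(0)=0$ for every spectrum. At zero momentum transfer, the entire correction is therefore a shift of the weak mixing angle, fixed by $M_W$ through Eq. (8).

Reference [6] found instead a flavor-independent rescaling of $C_{1q}$. The difference arises from the identification there of $G_F$ with $\pi\alpha/(\sqrt2s_0^2c_0^2M_Z^2)$. By Eqs. (8) and (15), the constant measured in muon decay is

$$
G_F=(1+\Delta)\,\frac{\pi\alpha}{\sqrt2\,s_0^2c_0^2M_Z^2}. \tag{22}
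$$

The effective couplings of Refs. [6,8] are thus $1+\Delta$ times those of Eq. (9), and their correction at $Q^2=0$ is exactly $\Delta$. That factor is already contained in the measured $G_F$.

For $^{208}$Pb we use $Z=82$, $|Q_W|=117.9$ and $F_C/F_W\simeq1.1$ at $Q^2=0.00616\ {\rm GeV}^2$ [2]. A shift in $s^2$ changes $|Q_W|F_W$ by $4ZF_C$ times that shift, and $R_3$ is negligible. In Born approximation,

$$
\frac{A_{\rm PV}}{A_{\rm PV}^{\rm SM}}-1\simeq3.1\,[s^2(Q^2)-\bar s^2]-\eta\simeq1.0\,\Delta-0.3\,\eta . \tag{23}
$$

For $m_0=1$ GeV, the magnitude is at most about $3\times10^{-4}$. The experiment's uncertainty of about 3% corresponds to 0.07 fm, so the inferred neutron skin moves by less than 0.001 fm. Even for $m_0^2\ll Q^2$, the change is at most about $3\times10^{-3}$. No spectrum satisfying Eq. (21) supplies the 4% considered in Ref. [6].

For $m_0=1$ GeV and $Q^2\le0.012\ {\rm GeV}^2$, the same equations give $|s^2(Q^2)-\bar s^2|<1.2\times10^{-4}$. This is less than half the projected error of MOLLER or P2. A significant deviation in either experiment would require lighter states or physics beyond kinetic mixing, such as mass mixing [11].

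*Deep inelastic scattering at high $Q^2$:* At $Q^2=M_Z^2$, Eqs. (9) and (20) give

$$
R_{1u}=-7.7\Delta-9.7R_3,\qquad R_{1d}=-2.1\Delta-2.0R_3,\qquad R_{2q}=-59\Delta-82R_3 . \tag{24}
$$

Combining these with Eqs. (17), (18) and (21), we obtain the following largest magnitudes.

| Spectrum | $R_{1u}$ | $R_{1d}$ | $R_{2q}$ | $R_{3q}$ |
|---|---|---|---|---|
| One dark photon, or all on one side of the $Z$ | 0.2% | 0.06% | 1.6% | 0.03% |
| Arbitrary | 2.8% | 0.6% | 23% | 0.26% |

The large corrections to $C_{2q}$ are necessarily negative, because the lower bound in Eq. (17) implies $R_{2q}<0.5\%$.

A 10% effect is therefore out of reach for one dark photon, but Eq. (21) allows it for a pair on opposite sides of the $Z$. For example, take masses $M_Z/3$ and $3M_Z$, with $p_1=\delta/10$ and $p_2=9\delta/10$. Then $\Delta=0$ exactly. By Eqs. (8) and (14), the $W$ mass, the $Z$-pole asymmetries and all zero-momentum weak charges keep their SM values. Nevertheless $R_3(M_Z^2)=16\delta/25$, and $\delta=2\times10^{-3}$ gives $R_{2q}\simeq-10\%$.

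We do not claim that this example passes direct searches or off-peak cross-section constraints, which we have not imposed and which can only lower the entries in the table. Indeed, Eq. (7) ties the 10% effect to an increase $\eta\simeq0.8\%$ in the photon-like amplitude. Unpolarized DIS [19] thus provides an independent test of any such signal.

*$g^{eq}_{AA}$:* At leading order, the axial-axial coupling measured by the electron-positron asymmetry [5] is $C_{3q}$, so Eq. (17) bounds it directly. At $Q^2=10\ {\rm GeV}^2$, for any spectrum,

$$
|R_{3q}|\le\tau\max(\delta,|\Delta|)\simeq3\times10^{-6}, \tag{25}
$$

compared with the 5% of Ref. [6].

The asymmetry itself is multiplied by $(1+R_3)/(1+\eta)$, and the photon-like factor is the larger effect. Equation (20) gives $\eta<10^{-3}$ for $m_0=10$ GeV and $\eta\lesssim3\times10^{-5}$ for $m_0=70$ GeV.

*Summary:* We have reduced the tree-level effect of any number of kinetically mixed dark photons on PVES to a single function with a positive spectral representation, and have shown that two sum rules characterize its possible spectra completely. This yields the optimal bounds (17) at every spacelike $Q^2$. One dark photon saturates the lower bound, and two fill the rest of the interval.

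With present electroweak data, dark photons above 1 GeV are negligible for PREX and below the sensitivity of MOLLER and P2. Their effect on $g^{eq}_{AA}$ at Jefferson Lab is at most a few parts per million. A correction of order 10% to $C_{2q}$ at $Q^2=M_Z^2$ requires states on both sides of the $Z$, and must be accompanied by a reduced leptonic $Z$ width and an enhanced photon-like amplitude.
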